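# The boundary of the $(q,t)$-Gelfand–Tsetlin graph by a Doeblin argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cuenca's description of the boundary of the $(q,t)$-Gelfand–Tsetlin graph, including his explicit generating functions. The classification follows from one lower bound on cotransition probabilities and a contraction in total variation. It uses only the branching rule and the principal specialization of Macdonald polynomials, and it works for all $0\le q<1$ and $0<t<1$.

## 1. The theorem and its history

### Setting

Fix $0\le q<1$ and $0<t<1$. Write $(x)_s=\prod_{0\le a<s}(1-xq^a)$ for $0\le s\le\infty$, with $0^0=1$.

Let $\mathbb{GT}_N$ be the set of signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$, with $\mathbb{GT}_0=\{\varnothing\}$. Put $|\lambda|=\sum\lambda_i$ and $\mathsf n(\lambda)=\sum(i-1)\lambda_i$. For $\mu\in\mathbb{GT}_{N-1}$, write $\mu\prec\lambda$ if $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$. Let $\mathcal N$ be the set of integer sequences $\nu_1\le\nu_2\le\cdots$, with the product topology. For $r\in\mathbb Z$, the map $A_r$ adds $r$ to every coordinate of a signature, sequence or path.

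The Macdonald Laurent polynomials $P_\lambda(x_1,\dots,x_N)$ are linearly independent, symmetric, and homogeneous of degree $|\lambda|$. The coefficient of $x^\lambda$ in $P_\lambda$ is $1$, and $P_{A_1\lambda}=x_1\cdots x_NP_\lambda$. We use two formulas from [M, VI.6–7]. The *branching rule* is
$$P_\lambda(x_1,\dots,x_N)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,x_N^{|\lambda|-|\mu|}P_\mu(x_1,\dots,x_{N-1}),$$
where
$$\psi_{\lambda/\mu}=\prod_{1\le i\le j<N}\frac{f_{j-i}(\mu_i-\mu_j)\,f_{j-i}(\lambda_i-\lambda_{j+1})}{f_{j-i}(\mu_i-\lambda_{j+1})\,f_{j-i}(\lambda_i-\mu_j)},\qquad f_d(s)=\frac{(q^st^{d+1})_\infty}{(q^{s+1}t^d)_\infty}.\tag{1}$$
In particular, $P_\lambda$ has nonnegative coefficients, and all exponents in it are at least $\lambda_N$. The *principal specialization* is
$$D(\lambda):=P_\lambda(1,t,\dots,t^{N-1})=\frac{t^{\mathsf n(\lambda)}}{\prod_{i<j}w_{j-i}(\lambda_i-\lambda_j)},\qquad w_d(s)=\frac{(t^d)_s}{(t^{d+1})_s}.\tag{2}$$

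By the branching rule,
$$\Lambda(\lambda,\mu)=t^{|\mu|}\psi_{\lambda/\mu}\,D(\mu)/D(\lambda)\qquad(\mu\prec\lambda)$$
defines a Markov chain that moves down one level at each step. Let $\Lambda_k(\lambda,\cdot)$ be its law at level $k\le N$ when it starts from $\lambda\in\mathbb{GT}_N$.

Let $M$ be a probability measure on infinite paths $\tau=(\varnothing\prec\tau^{(1)}\prec\tau^{(2)}\prec\cdots)$, and let $M_N$ be the law of $\tau^{(N)}$. The measure $M$ is *central* if the cylinder $S_\phi$ of each finite path $\phi=(\phi^{(0)}\prec\dots\prec\phi^{(N)})$ has mass
$$M(S_\phi)=M_N(\phi^{(N)})\prod_{i=1}^N\Lambda(\phi^{(i)},\phi^{(i-1)}).$$
By Kolmogorov's extension theorem, central measures correspond bijectively to sequences of probability measures that are *coherent*, meaning $M_{N+1}\Lambda=M_N$. The *boundary* $\Omega_{q,t}$ is the set of extreme central measures, with the topology of weak convergence.

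**Theorem.** Let $0\le q<1$ and $0<t<1$.

**(a)** There is a homeomorphism $\nu\mapsto M^\nu$ from $\mathcal N$ onto $\Omega_{q,t}$. Every central measure is a mixture of the $M^\nu$ in exactly one way.

**(b)** For all $r\in\mathbb Z$, we have $M^{A_r\nu}(S_{A_r\phi})=M^\nu(S_\phi)$ and $M_m^{A_r\nu}(A_r\mu)=M_m^\nu(\mu)$.

**(c)** For each $m\ge1$, the series
$$\sum_{\mu\in\mathbb{GT}_m}M^\nu_m(\mu)\,\frac{P_\mu(x_1,x_2t,\dots,x_mt^{m-1})}{P_\mu(1,t,\dots,t^{m-1})}\tag{3}$$
converges absolutely on the torus $|x_1|=\dots=|x_m|=1$. No other probability measure on $\mathbb{GT}_m$ gives the same function. Hence these functions determine $M^\nu$.

**(d)** Let $t=q^\theta$ with $\theta$ a positive integer. Then Cuenca's function $\Phi^\nu$, recalled in (11) below, extends holomorphically to $(\mathbb C\setminus\{0\})^m$, and (3) equals $\Phi^\nu(x_1t^{1-m},\dots,x_{m-1}t^{-1},x_m)$.

### Previous results

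For $t=q^\theta$ this is the main theorem of Cuenca [C, Theorem 1.3]. His proof derives exact formulas for Macdonald characters of rank $N$ and finds their asymptotics. It then identifies the Martin boundary through generating functions. Finally it passes to the extreme points, using the Vershik–Kerov ergodic method and a general integral representation theorem.

The boundary for $t=q$ was found by Gorin [G]. Other approaches to that case, based on determinantal formulas, are in [P, GP, GO]. Olshanski [O, Theorem B] described the boundary for all $q,t\in(0,1)$, as part of a result on a larger graph. He characterizes the boundary measures by Macdonald moment identities. Van Peski [V, Theorem 1.1] treated $q=0$, in a convention with negated signatures, using the ergodic method and explicit skew Hall–Littlewood formulas. He notes that he does not see how to reach that case by the methods of [C] or [O].

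### What is new

The contribution is the proof. Section 2 proves (a) and (b) for all these parameters at once, from (1) and (2) alone. It needs no character asymptotics, generating functions, moment problem, compactness argument or general boundary theory.

The key is Lemma 1. Its case $n=k$ has a precursor in the proof of [C, Lemma 7.3], where the same product is bounded below by a constant that decays with $k$. We observe that the bound can be made independent of $k$, and that it extends to $n>k$ with a constant tending to $1$. These two facts allow Doeblin's classical contraction argument to be applied.

Part (c) follows from positivity. For (d) we use the same algebraic ingredients as [C]: index–argument symmetry and the Lassalle–Schlosser identity [LS], whose coefficients appear in the definition of $\Phi^\nu$. Since $M^\nu$ has already been constructed, we only need to compare two holomorphic functions on a discrete set. This replaces the finite-rank formulas and their asymptotic analysis in [C, §§3–5]. No result of [C], or of the other papers on boundaries, is used.

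## 2. The classification: proof of (a) and (b)

For $\lambda\in\mathbb{GT}_N$, $\nu\in\mathcal N$ and $k\le N$, put
$$[\lambda]_k=(\lambda_{N-k+1},\dots,\lambda_N),\qquad[\nu]_k=(\nu_k,\dots,\nu_1).$$
Interlacing gives, coordinatewise,
$$[\mu]_k\ge[\lambda]_k\quad\text{whenever }\Lambda_n(\lambda,\mu)>0\text{ and }k\le n.\tag{4}$$
Set
$$c_r=\prod_{d>r}\big((t^d)_\infty\big)^d\qquad(r\ge0).$$
Since $\sum_{d\ge1,\,a\ge0}d\,t^dq^a<\infty$, we have $c_0>0$ and $c_r\uparrow1$.

**Lemma 1.** For $1\le k\le n\le N$ and $\lambda\in\mathbb{GT}_N$,
$$\Lambda_n\big(\lambda,\{\mu:[\mu]_k=[\lambda]_k\}\big)\ge c_{n-k}.$$

*Proof.* Write $\lambda$ as a concatenation $(\alpha,\beta)$ with $\beta=[\lambda]_k$. For $\gamma\in\mathbb{GT}_p$ with all entries at least $\beta_1$, formula (2) gives
$$h(\gamma):=\frac{t^{p|\beta|}D(\gamma)D(\beta)}{D(\gamma,\beta)}=\prod_{i=1}^p\prod_{j=1}^k w_{i+j-1}(\gamma_{p+1-i}-\beta_j).$$
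The $(i,j)$ factor of (1) equals $1$ whenever $\mu_j=\lambda_{j+1}$. Hence $\psi_{(\gamma,\beta)/(\gamma',\beta)}=\psi_{\gamma/\gamma'}$ for $\gamma'\prec\gamma$, and so
$$\Lambda\big((\gamma,\beta),(\gamma',\beta)\big)=\Lambda(\gamma,\gamma')\,\frac{h(\gamma)}{h(\gamma')}.$$
Put $r=n-k$. Multiplying this identity along paths that descend from $\alpha$, and summing, gives
$$\Lambda_n\big(\lambda,\{\mu:[\mu]_k=\beta\}\big)\ge\sum_{\gamma}\Lambda_r(\alpha,\gamma)\,\frac{h(\alpha)}{h(\gamma)},$$
where $\gamma$ runs over the support of $\Lambda_r(\alpha,\cdot)$. For such $\gamma$ we have $\gamma\ge[\alpha]_r$ by (4). The function $w_d(s)$ is nonincreasing in $s\ge0$ and is at least $(t^d)_\infty$. Therefore
$$\frac{h(\alpha)}{h(\gamma)}\ge\frac{h(\alpha)}{h([\alpha]_r)}\ge\prod_{i>r}\prod_{j\ge1}(t^{i+j-1})_\infty\ge c_r,$$
because at most $d$ pairs $(i,j)$ satisfy $i+j-1=d$. ∎

Write $\|\rho-\rho'\|=\sup_B|\rho(B)-\rho'(B)|$ for the total variation distance.

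**Lemma 2.** Fix $k\ge1$. For $n\ge k$, let
$$\varepsilon_n=\sup\|\Lambda_k(\lambda,\cdot)-\Lambda_k(\lambda',\cdot)\|,$$
where the supremum is over all signatures $\lambda,\lambda'$ of lengths at least $n$, possibly different, with $[\lambda]_n=[\lambda']_n$. Then $\varepsilon_n\to0$.

*Proof.* The sequence $\varepsilon_n\in[0,1]$ is nonincreasing. Let $\varepsilon$ be its limit.

Suppose $[\lambda]_{2n}=[\lambda']_{2n}=\beta$. Let $B=\{\mu\in\mathbb{GT}_{2n}:[\mu]_n=[\beta]_n\}$, a set that contains $\beta$. By Lemma 1, both $\Lambda_{2n}(\lambda,\cdot)$ and $\Lambda_{2n}(\lambda',\cdot)$ give mass at least $c_0$ to $\beta$ and at least $c_n$ to $B$. So each has the form
$$c_0\,\delta_\beta+(c_n-c_0)\,\rho+(1-c_n)\,\sigma,$$
where $\rho,\sigma$ are probability measures and $\rho(B)=1$.

Now run the chain from level $2n$ to level $k$. The two copies of $\delta_\beta$ give the same law. The two measures $\rho$ give laws at distance at most $\varepsilon_n$, by convexity. The two measures $\sigma$ give laws at distance at most $1$. Thus
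$$\varepsilon_{2n}\le(c_n-c_0)\,\varepsilon_n+1-c_n.$$
Letting $n\to\infty$ gives $\varepsilon\le(1-c_0)\varepsilon$, so $\varepsilon=0$. ∎

**Step 1: construction of $M^\nu$, and (b).** By Lemma 2, the sequence $\Lambda_k([\nu]_N,\cdot)$ is Cauchy in total variation. Its limit $M^\nu_k$ is a probability measure, and
$$\|\Lambda_k(\lambda,\cdot)-M^\nu_k\|\le\varepsilon_n\quad\text{if }[\lambda]_n=[\nu]_n.\tag{5}$$
Coherence passes to the limit, so the $M_k^\nu$ define a central measure $M^\nu$. Lemma 1 and (4) also pass to the limit:
$$M^\nu_n\{\mu:[\mu]_k=[\nu]_k\}\ge c_{n-k},\qquad M^\nu_k\{\mu:\mu\ge[\nu]_k\}=1.\tag{6}$$
By (1) and (2), $\Lambda(A_r\lambda,A_r\mu)=\Lambda(\lambda,\mu)$. Since $[A_r\nu]_N=A_r[\nu]_N$, this proves (b).

**Step 2: $\nu\mapsto M^\nu$ is a homeomorphism onto its image.** Cylinders are clopen, and every open set of paths is a countable disjoint union of cylinders. So a sequence of central measures converges weakly to a central measure exactly when each marginal converges pointwise. By Scheffé's lemma, this is the same as convergence of each marginal in total variation. Both spaces are metrizable, so it suffices to consider sequences.

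If $[\nu]_n=[\nu']_n$, then $\|M^\nu_k-M^{\nu'}_k\|\le\varepsilon_n$ by (5). This gives continuity.

Conversely, suppose $\|M^\nu_k-M^{\nu'}_k\|<c_0$. By (6), $M^\nu_k([\nu]_k)\ge c_0$. Hence $M^{\nu'}_k([\nu]_k)>0$, and (6) gives $[\nu]_k\ge[\nu']_k$. By symmetry, $[\nu]_k=[\nu']_k$. This gives injectivity and continuity of the inverse.

**Step 3: almost every path has a limit in $\mathcal N$.** Let $M$ be central. Lemma 1 with $k=n=1$ gives, for every $R$,
$$c_0\,M\big(\tau^{(N)}_N\le-R\big)\le M\big(\tau^{(1)}_1\le-R\big).$$
The events on the left increase with $N$. Letting $N\to\infty$ and then $R\to\infty$ shows that $\inf_N\tau^{(N)}_N>-\infty$ almost surely.

For each $i$, the integer sequence $N\mapsto\tau^{(N)}_{N+1-i}$ is nonincreasing by interlacing, and it is bounded below by this infimum. So it is eventually constant, with value $\ell_i(\tau)$, say. This defines a measurable map $\tau\mapsto\ell(\tau)\in\mathcal N$ almost everywhere.

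Letting $n\to\infty$ in (6) shows that
$$\ell(\tau)=\nu\quad\text{for }M^\nu\text{-almost every }\tau.\tag{7}$$

**Step 4: the extreme points.** Let $M$ be central. By Step 3, (5) and bounded convergence,
$$M_k(\mu)=\int\Lambda_k(\tau^{(N)},\mu)\,M(d\tau)\ \xrightarrow[N\to\infty]{}\ \int M_k^{\ell(\tau)}(\mu)\,M(d\tau).$$
So $M=\int M^\nu\,\pi(d\nu)$, where $\pi$ is the law of $\ell$ under $M$.

Conversely, for any Borel probability measure $\pi$ on $\mathcal N$, the mixture $\int M^\nu\pi(d\nu)$ is central, and by (7) the law of $\ell$ under it is $\pi$. Thus $\pi\mapsto\int M^\nu\pi(d\nu)$ is an affine bijection from probability measures on $\mathcal N$ onto central measures. The extreme probability measures on $\mathcal N$ are the point masses, so $\Omega_{q,t}=\{M^\nu:\nu\in\mathcal N\}$. With Step 2, this proves (a). ∎

*Remark.* The same argument identifies the Martin boundary. Let $\lambda(N)\in\mathbb{GT}_N$, and suppose $\Lambda_k(\lambda(N),\cdot)$ converges to a probability measure for every $k$. The argument of Step 2, with Lemma 1 and (4) in place of (6), shows that each $[\lambda(N)]_k$ is eventually constant. By (5), the limits are the marginals of some $M^\nu$.

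## 3. Proof of (c)

For $\mu\in\mathbb{GT}_m$ and $y=(y_1,\dots,y_m)$, put
$$\widehat P_\mu(y)=\frac{P_\mu(y)}{P_\mu(1,t^{-1},\dots,t^{1-m})},\qquad F_m(y)=\sum_\mu M^\nu_m(\mu)\,\widehat P_\mu(y).$$
By homogeneity, (3) is $F_m(y)$ with $y_i=x_it^{i-m}$.

On the torus $|y_i|=t^{i-m}$, the absolute values of the monomial terms of $\widehat P_\mu$ sum to $1$. So for any probability measure $\rho$ on $\mathbb{GT}_m$, the sum $\sum\rho(\mu)\widehat P_\mu$ is an absolutely convergent Laurent series on this torus. Its coefficients are determined by its values.

Suppose this series equals $F_m$. By (6), all exponents in $F_m$ are at least $\nu_1$. If $\rho(\mu)>0$, then $y^\mu$ occurs with a positive coefficient, so $\mu_m\ge\nu_1$. There are finitely many such $\mu$ of each degree $|\mu|$. Comparing homogeneous components and using linear independence gives $\rho=M^\nu_m$. ∎

## 4. The explicit formula: proof of (d)

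In this section $t=q^\theta$, with $\theta$ a positive integer.

### 4.1. The definition of $\Phi^\nu$

Put
$$H(u)=\prod_{j\ge1}\frac{(q^{\nu_j}t^ju)_\infty}{(q^{\nu_j}t^{j-1}u)_\infty},\qquad I(x)=\frac{\ln q}{2\pi\mathrm i}\int_{\mathcal C}x^zH(q^{-z})\,dz.\tag{8}$$
Here $\mathcal C$ is the positively oriented boundary of the half-strip $\Re z\ge-L$, $|\Im z|\le\pi/|\ln q|$, for any $L>\max(0,-\nu_1)$. Also put
$$Z_m(y)=q^{2\theta^2\binom m3+\binom{\theta+1}2\binom m2}\prod_{i=1}^m\frac{(qt^{m-1}y_i)_\infty}{(q)_\infty}\prod_{i<j}\prod_{a=0}^{\theta-1}(q^ay_j-y_i).\tag{9}$$

For $a\in\mathbb Z_{\ge0}^n$ and $v_i=q^{a_i}u_i$, the Lassalle–Schlosser coefficient is
$$\begin{aligned}C_a(u)={}&\prod_{i=1}^nt^{a_i}\frac{(q/t)_{a_i}(qu_i)_{a_i}}{(q)_{a_i}(qtu_i)_{a_i}}\ \prod_{i<j}\frac{(qu_i/(tu_j))_{a_i}\,(tu_i/v_j)_{a_i}}{(qu_i/u_j)_{a_i}\,(u_i/v_j)_{a_i}\,(v_i-v_j)}\\&\times\det_{1\le i,j\le n}\left[v_i^{n-j}\left(1-t^{j-1}\frac{1-tv_i}{1-v_i}\prod_{k=1}^n\frac{u_k-v_i}{tu_k-v_i}\right)\right].\end{aligned}\tag{10}$$
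This is a rational function of $q,t,u$, evaluated at $t=q^\theta$ after the cancellation described in Step 5 below. (Formula (2.5) of [C] misprints $v_j$ as $q^{a_i}u_j$. We follow [LS], as does [C, Appendix B].)

For a strictly upper triangular $m\times m$ matrix $b$ of nonnegative integers, put $\bar b_i=\sum_{j>i}b_{ij}-\sum_{j<i}b_{ji}$ and
$$C_b(y)=\prod_{j=2}^mC_{(b_{1j},\dots,b_{j-1,j})}(u^{(j)}),\qquad u^{(j)}_i=\frac{y_i}{ty_j}\,q^{\sum_{l>j}(b_{il}-b_{jl})}\quad(i<j).$$
Cuenca's function [C, Theorems 5.2 and 5.5], with his shift operators written out, is
$$\Phi^\nu(y)=\frac1{Z_m(y)}\sum_{b:\ 0\le b_{ij}\le\theta}C_b(y)\prod_{i=1}^mI\big(q^{\bar b_i}t^{i-1}y_i\big).\tag{11}$$
For $m=1$ it is $I/Z_1$. We must show that $\Phi^\nu=F_m$.

### 4.2. Algebraic identities used

For a partition $\kappa$, let $Q_\kappa$ be the dual Macdonald symmetric function, a positive multiple of $P_\kappa$. Let $g_r=Q_{(r)}$, with $g_r=0$ for $r<0$. From [M, VI.2 and VI.6] we use
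$$\sum_rg_r(X)u^r=\prod_j\frac{(tX_ju)_\infty}{(X_ju)_\infty},\qquad Q_\kappa(1,t,t^2,\dots)=\frac{t^{\mathsf n(\kappa)}}{\prod_{s\in\kappa}\big(1-q^{\mathrm{arm}(s)+1}t^{\mathrm{leg}(s)}\big)}.\tag{12}$$
We also use the index–argument symmetry [M, VI (6.6)]: for partitions $\lambda,\kappa$ with at most $N$ parts,
$$\frac{P_\lambda(q^{\kappa_1}t^{N-1},\dots,q^{\kappa_N})}{P_\lambda(t^{N-1},\dots,1)}=\frac{Q_\kappa(q^{\lambda_1}t^{N-1},\dots,q^{\lambda_N})}{Q_\kappa(t^{N-1},\dots,1)}.\tag{13}$$

For $\kappa=(\kappa_1,\dots,\kappa_m)$, put $y^\kappa=(q^{\kappa_i}t^{1-i})_{i=1}^m$. The Lassalle–Schlosser identity [LS, Theorem 5.1] states that, for $\kappa$ of length $m$ and indeterminates $q,t$,
$$Q_\kappa=\sum_bC_b(y^\kappa)\prod_{i=1}^mg_{\kappa_i+\bar b_i}.\tag{14}$$
The sum is over the finitely many $b$ with $\kappa_i+\bar b_i\ge0$ for all $i$.

### 4.3. Proof that $\Phi^\nu=F_m$

Replacing $\nu$ by $A_1\nu$ multiplies $F_m$ by $t^{\binom m2}y_1\cdots y_m$, by (b). It multiplies $I(x)$ by $x$, by the substitution $z\mapsto z+1$. Since $\sum_i\bar b_i=0$, it multiplies $\Phi^\nu$ by the same factor as $F_m$.

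So we may assume $\nu_1\ge0$. We will show that $F_m$ is then entire and equal to $\Phi^\nu$. Put $X^\nu=(q^{\nu_j}t^{j-1})_{j\ge1}$ and $X^0=(1,t,t^2,\dots)$.

**Step 1: the values of $F_m$ at the points $y^\kappa$.** For $\lambda\in\mathbb{GT}_N$, the branching rule and homogeneity give
$$\widehat P_\lambda(y_1,\dots,y_m,t^{-m},\dots,t^{1-N})=\sum_\mu\Lambda_m(\lambda,\mu)\,\widehat P_\mu(y).\tag{15}$$
Take $\lambda=[\nu]_N$ and $y=y^\kappa$, and let $N\to\infty$. Only $\mu\ge0$ occur, and for these $0\le\widehat P_\mu(y^\kappa)\le1$. So the right side tends to $F_m(y^\kappa)$ by convergence in total variation. By (13), the left side is $Q_\kappa(X_1^\nu,\dots,X_N^\nu)/Q_\kappa(X_1^0,\dots,X_N^0)$. All power sums of $X^\nu$ and $X^0$ converge, so
$$F_m(y^\kappa)=Q_\kappa(X^\nu)/Q_\kappa(X^0).\tag{16}$$
This use of (13) follows [C] and [O, §2].

**Step 2: $Q_\kappa(X^0)=Z_m(y^\kappa)$.** Write $y=y^\kappa$, $\kappa_{m+1}=0$ and $y_{m+1}=t^{-m}$. For $i\le j\le m$, the boxes in row $i$ and columns $\kappa_{j+1}+1,\dots,\kappa_j$ have leg $j-i$. They contribute $(qy_i/y_j)_\infty/(qy_i/(ty_{j+1}))_\infty$ to the product over boxes in (12). Hence
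$$Q_\kappa(X^0)=t^{\mathsf n(\kappa)}\prod_{i=1}^m\frac{(qt^{m-1}y_i)_\infty}{(q)_\infty}\prod_{i<j\le m}\ \prod_{a=0}^{\theta-1}\Big(1-\frac{y_i}{q^ay_j}\Big).$$
Substitute $t^{\mathsf n(\kappa)}=\prod_{i<j\le m}(t^{j-1}y_j)^\theta$. This gives (9), since the resulting exponent of $q$ is
$$\theta^2\sum_{j=1}^m(j-1)^2-\binom\theta2\binom m2=2\theta^2\binom m3+\binom{\theta+1}2\binom m2.$$

**Step 3: $I$ is entire, and $I(q^r)=g_r(X^\nu)$ for all $r\in\mathbb Z$.** We have $H(u)=\prod_{s\in S}(1-q^su)^{-1}$, where $S$ consists of the distinct nonnegative integers $\nu_j+\theta(j-1)+a$ with $j\ge1$ and $0\le a<\theta$.

On the horizontal rays of $\mathcal C$ we have $q^{-z}<0$, so every subproduct of $H(q^{-z})$ has modulus at most $1$. On the lines $\Re z\in\frac12+\mathbb Z$, every subproduct has modulus at most
$$\prod_{j\in\mathbb Z}\max\big(1,|1-q^{j+1/2}|^{-1}\big)<\infty.$$
Each single factor is $O(q^{\Re z})$ as $\Re z\to+\infty$. Separating $K$ factors shows that $H(q^{-z})=O(q^{K\Re z})$ on these rays and lines, for every $K$.

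So for every $x\ne0$ the integral (8) converges and is evaluated by the residues at the simple poles $z\in S$:
$$I(x)=\sum_{s\in S}x^s\prod_{s'\in S\setminus\{s\}}(1-q^{s'-s})^{-1}.$$
This power series converges for every $x$, so $I$ is entire.

For $x=q^r$ the integrand has period $2\pi\mathrm i/\ln q$, so the two rays cancel. The substitution $u=q^{-z}$ turns the vertical side into the clockwise circle $|u|=q^L$, and $\ln q\,dz=-du/u$. Thus $I(q^r)$ is the coefficient of $u^r$ in $H(u)$, which is $g_r(X^\nu)$ by (12).

**Step 4: $F_1=I/Z_1$, and every $F_m$ is entire.** The zeros of $Z_1$ are simple and lie at $q^{-1},q^{-2},\dots$. By Step 3, $I$ vanishes there, so $I/Z_1$ is entire. By Steps 1–3, it agrees with $F_1$ at $q,q^2,\dots$. The power series $F_1$ converges in the unit disc. It is therefore the Taylor series of $I/Z_1$, and it converges everywhere.

The power series $F_m$ is symmetric and has nonnegative coefficients. For $R\ge1$ we have $R^{a_1+\dots+a_m}\le\sum_iR^{ma_i}$. Using (15) and coherence for the last equality,
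$$F_m(R,\dots,R)\le mF_m(R^m,1,\dots,1)\le mF_m(R^m,t^{-1},\dots,t^{1-m})=mF_1(R^m)<\infty.$$
So $F_m$ is entire.

**Step 5: specializing (14).** Call $\kappa$ *sparse* if $\kappa_m\ge m\theta$ and $\kappa_i>(m^2+1)\kappa_{i+1}$ for all $i<m$. We claim that, for sparse $\kappa$, (14) holds at our values of $q,t$, with the sum taken over all $b$ whose entries are at most $\theta$.

In row $i$ of the determinant (10), the factor with $k=i$ is $(1-q^{a_i})/(t-q^{a_i})$. It is zero if $a_i=0$. Otherwise its denominator cancels against the last factor of $(q/t)_{a_i}$. This leaves the factor $(q/t)_{a_i-1}$, which vanishes at $t=q^\theta$ if $a_i>\theta$.

After this cancellation, the denominator of $C_b(y)$ is a product of monomials, factors $(q)_a$, and binomials $1-q^pt^ey_i/y_j$. By inspection of (10), these binomials have $i<j$ and $e\ge-1$, and $|p|$ is at most the sum of the entries of $b$ in columns $j,\dots,m$.

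For $b$ occurring in (14), summing $\kappa_i+\bar b_i\ge0$ over $i\ge j$ gives
$$\sum_{i<j\le l}b_{il}\le\kappa_j+\dots+\kappa_m.$$
So each column $j$ has sum at most $m\kappa_j$, and hence $|p|\le m^2\kappa_j$. At a sparse $y^\kappa$, each binomial equals
$$1-q^{p+\kappa_i-\kappa_j}\,t^{e+j-i}>0.$$
Thus (14) can be specialized term by term, and the terms with an entry greater than $\theta$ vanish. Every $b$ with entries at most $\theta$ does occur, because $\kappa_m\ge m\theta$. This proves the claim.

**Step 6: conclusion.** For sparse $\kappa$ and $y=y^\kappa$, Steps 1, 2, 3 and 5 give
$$Z_m(y)F_m(y)=Q_\kappa(X^\nu)=\sum_{b:\ 0\le b_{ij}\le\theta}C_b(y)\prod_{i=1}^mI\big(q^{\bar b_i}t^{i-1}y_i\big).$$
Multiply the difference of the two outer expressions by a common polynomial denominator of these $C_b$. The result is an entire function $G(y)$ that vanishes at every sparse $y^\kappa$.

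Fix $\kappa_2,\dots,\kappa_m$ and let $\kappa_1\to\infty$. The zeros of $G$ in the first variable accumulate at $0$, so $G(y_1,y_2^\kappa,\dots,y_m^\kappa)=0$ for all $y_1$. Repeating this with $\kappa_2,\dots,\kappa_m$ in turn gives $G\equiv0$. Hence the meromorphic function (11) equals the entire function $F_m$. This proves (d) and completes the proof of the Theorem. ∎
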